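\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Def}{\operatorname{Defect}}
\newcommand{\Barr}{\operatorname{Barrier}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Linear connectivity modulo permutations for wide deep neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neural networks trained from independent starting points end up far apart, and the segment joining them usually crosses a region of high loss. Entezari, Sedghi, Saukh and Neyshabur conjectured that, in wide networks, this barrier disappears once the neurons are suitably relabeled.

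We prove two versions of the conjecture. Our networks are fully connected, have any fixed number of hidden layers, all of the same width $N$, and are evaluated on $n$ fixed data points. In the neural tangent scaling we allow ReLU activations, arbitrary orderings of the data and training to zero loss. After one permutation per run, the barrier over the whole convex hull of several independent runs is at most $N^{-c}$. In the feature-learning scaling ($\mu$P) we take smooth activations, a common data order and any fixed number of steps. There, a single set of overwhelming probability has barrier at most $N^{-1/(n+2)+o(1)}$.

The proofs use reference points resembling the ``ideal particles'' of Ara\'ujo, Oliveira and Yukimura, but attached to neurons instead of weights. Earlier proofs of linear connectivity required one hidden layer, or else independent weights.

\smallskip
\noindent{\bf Keywords:} deep neural networks; linear mode connectivity; mean-field limits.
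\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Training a deep neural network means minimizing a non-convex function of very many variables. Different initializations lead stochastic gradient descent (SGD) to different minimizers, and one would like to know how different these really are. One source of difference is trivial: relabeling the neurons of a hidden layer changes the parameters but not the function they compute. Entezari et al.\ \cite{Entezari} conjectured that, for wide networks, this is essentially the only source. After relabeling, the loss should stay low along the segment between two SGD solutions. Independently trained models could then be merged by averaging their weights.

The goal of this paper is to prove such statements for trained networks of any depth and equal widths. We treat both standard infinite-width regimes: the neural tangent or ``lazy'' scaling \cite{Jacot}, and the maximal update parametrization $\mu$P \cite{YangHu}, in which features are learned. The closest earlier result, due to Ferbach, Goujaud, Gidel and Dieuleveut \cite{Ferbach}, covers trained networks with one hidden layer and deep networks with independent weights.

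A related picture appears in the mean-field analysis of Ara\'ujo, Oliveira and Yukimura \cite{AOY}. They approximate a trained deep network by ideal particles whose description does not depend on the run. Two runs that are close to the same particles should be close to each other up to relabeling. For the usual Gaussian initialization this cannot hold for the weights. We show that it holds for the neurons, and that this is enough.

Section \ref{sec:background} reviews the problem and earlier work. Section \ref{sec:setup} fixes the model and Section \ref{sec:picture} explains the idea informally. The theorems appear in Section \ref{sec:results}. Their proofs are summarized in Section \ref{sec:overview} and carried out in Sections \ref{sec:simple} to \ref{sec:sgd}. Section \ref{sec:conclusion} lists questions left open.\\

\noindent{\bf Notation:} We write $[p:q]=\{p,\dots,q\}$. The symbol $|\cdot|$ is the Euclidean or Frobenius norm, $\|\cdot\|$ is the operator norm, $|\cdot|_\infty$ is the largest absolute entry and $\circ$ is the entrywise product. For an array $V$ with $N$ rows, $|V|_N:=|V|/\sqrt N$. Constants $C$ may depend on the depth, activation, data, losses and training parameters, but not on $N$ or on the number $m$ of runs.

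An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-A})$ for every $A$. As in \cite{EKY}, $X\prec Y$ means that $X\le N^{\epsilon}Y$ w.o.p.\ for every $\epsilon>0$. Such bounds survive union bounds over polynomially many indices. We call $X$ \emph{small} if $X\prec N^{-c}$ for some $c>0$ depending only on the depth and the number of data points.

\section{Background and related work}\label{sec:background}

\subsection{The permutation conjecture}
Minimizers found by SGD can often be joined by curves of low loss \cite{Draxler,Garipov}. Straight segments tend to work when two runs share an initial stretch of training \cite{Frankle}, and to fail when they are independent. The conjecture of \cite{Entezari} attributes this failure to the labeling of neurons. Experiments support it for wide architectures \cite{Ainsworth,Jordan}; see \cite{Kiss} for a recent account.

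It helps to distinguish two forms. In the \emph{independent form}, each run is relabeled by a rule that looks at that run alone, and independent runs have no barrier between them with high probability. This is close to the ``strong'' linear connectivity of \cite{Sharma}. It implies the statement usually tested, in which the permutation may depend on the pair. The \emph{uniform form} is the formal statement in \cite{Entezari}. It asks for one set of high probability, \emph{any} two elements of which have no barrier after relabeling.

\subsection{What has been proved}
Entezari et al.\ proved connectivity for one hidden layer at initialization. Ferbach et al.\ \cite{Ferbach} proved it for one hidden layer trained by SGD in the mean-field regime. They also treated deep networks whose neurons have independent weight vectors, as they do before training. In that result the sufficient width of a layer is exponential in the width of the preceding one, unless the weights are assumed to be nearly low-dimensional. Zhan, Li and Wu \cite{Zhan} analyze the barrier in a teacher-student model with one hidden layer.

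For trained deep networks, there are low-loss paths made of \emph{several} segments under dropout stability \cite{Kuditipudi,Shevchenko}. Zhou et al.\ \cite{Zhou} derive linear connectivity of features from algebraic conditions that they check experimentally, and \cite{Burgin} relates connectivity to identifiability of neurons. We know of no earlier proof of either form of the conjecture for trained networks with two or more hidden layers.

\subsection{Deep networks and our contribution}
We prove the independent form in the lazy scaling, for SGD run to convergence. We prove the uniform form in $\mu$P, for a fixed number of steps with a common data order. In both cases the bound holds on the entire convex hull of several runs, and covers a test set as well as the training set.

The lazy result does not follow from the usual linearization. That linearization is valid near one initialization, whereas two initializations are far apart under every relabeling. Moreover, the output amplifies errors in the hidden layers by a factor $\sqrt N$, while the errors made in matching neurons are much larger than $N^{-1/2}$. The main work is to show that these errors cancel.

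\subsection{Additional background}
From \cite{AOY} we take the terms ``ideal particles'' and ``special''; there too, the dynamics stays in a special class on which it is Lipschitz. Matching neurons by their activations is a standard algorithmic idea \cite{Li,Ainsworth}. Layer-by-layer estimates akin to Lemma \ref{lem:merge}(1) appear in \cite{Ferbach,Zhou}. Independence between the permutation and the output weights was used in \cite{Entezari}; Lemma \ref{lem:sort} replaces it when the permutation must depend on those weights.

Section \ref{sec:coupling} uses Gaussian conditioning in the style of \cite{Bolthausen,YangII}. Lemma \ref{lem:ideal} is a blowing-up argument, as in \cite{Marton}. Convergence of lazy training is well known \cite{AllenZhu,Chizat,Du}, and we include a short proof in the form we need. A qualitative law of large numbers for $\mu$P is in \cite{YangHu}; we do not use it.

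\section{Setup for rigorous results}\label{sec:setup}

\subsection{The neural network}
Fix $L\ge1$ and inputs $x_1,\dots,x_n\in\R^d$, which form the columns of a matrix $X$. The parameters are $\theta=(W^1,\dots,W^L,a)$, with $W^1\in\R^{N\times d}$, $W^\ell\in\R^{N\times N}$ for $\ell\ge2$, and $a\in\R^N$. Given an activation $\phi$, applied entrywise, define $N\times n$ arrays by
\[
H^1=W^1X,\qquad \Phi^\ell=\phi(H^\ell),\qquad H^{\ell+1}=W^{\ell+1}\Phi^\ell .
\]
A subscript $j$ on such an array denotes its $j$th column. The output at $x_j$ is
\[
f_j(\theta)=\gamma\, g_j(\theta),\qquad g_j(\theta)=\tfrac1N\,a\cdot\Phi^L_j .
\]
The \emph{lazy scaling} is $\gamma=\sqrt N$ and the \emph{feature-learning scaling} is $\gamma=1$. We use two norms on parameters:
\[
\|\theta\|_*^2=|W^1|_N^2+\sum_{\ell\ge2}|W^\ell|^2+|a|_N^2,\qquad
\|\theta\|_\op=\frac{\|W^1\|}{\sqrt N}+\sum_{\ell\ge2}\|W^\ell\|+|a|_N .
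\]
Both are invariant under the relabelings defined below, and $\|\theta\|_\op\le C\|\theta\|_*$.

\subsection{The backpropagation equations}
Define $N\times n$ arrays by
\[
B^L=a\mathbf 1^\top,\qquad D^\ell=\phi'(H^\ell)\circ B^\ell,\qquad B^{\ell}=(W^{\ell+1})^\top D^{\ell+1}.
\]
The gradient of $g_j$ for the inner product of $\|\cdot\|_*$ is
\begin{equation}\label{eq:grad}
\nabla g_j=\Big(D^1_jx_j^\top,\ \tfrac1N D^2_j(\Phi^1_j)^\top,\ \dots,\ \tfrac1N D^L_j(\Phi^{L-1}_j)^\top,\ \Phi^L_j\Big).
\end{equation}

\subsection{Training by stochastic gradient descent}
Each data point has a loss function $\rho_j:\R\to\R$. For nonempty $J\subset[1:n]$ let $\mathcal L_J(\theta)=|J|^{-1}\sum_{j\in J}\rho_j(f_j(\theta))$. A subset $\mathcal T\subset[1:n]$ is the training set, and the remaining points form a test set. Given a step size $\eta>0$ and nonempty batches $J_k\subset\mathcal T$, SGD is
\begin{equation}\label{eq:sgd}
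\theta(k+1)=\theta(k)-\frac{\eta}{\gamma|J_k|}\sum_{j\in J_k}\rho_j'\big(f_j(\theta(k))\big)\nabla g_j(\theta(k)).
\end{equation}
For $\gamma=\sqrt N$ this is SGD in the parametrization of \cite{Jacot}. For $\gamma=1$ it is SGD in $\mu$P.

A sequence of batches is \emph{admissible} if it splits into consecutive epochs, each consisting of at most $|\mathcal T|$ batches whose union is $\mathcal T$. Random reshuffling, cyclic order and full-batch descent are all admissible.

\subsection{Relabelings and barriers}
A \emph{relabeling} is a list $\Pi=(\Pi^1,\dots,\Pi^L)$ of $N\times N$ permutation matrices. It acts by
\[
\Pi\theta=\big(\Pi^1W^1,\ \Pi^2W^2(\Pi^1)^\top,\ \dots,\ \Pi^LW^L(\Pi^{L-1})^\top,\ \Pi^La\big).
\]
This multiplies $H^\ell,\Phi^\ell,B^\ell,D^\ell$ on the left by $\Pi^\ell$ and leaves the outputs unchanged. With $\alpha$ ranging over probability vectors in $\R^m$, set
\begin{align*}
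\Def(\theta_1,\dots,\theta_m)&=\sup_{\alpha,\,j}\Big|f_j\Big(\sum_i\alpha_i\theta_i\Big)-\sum_i\alpha_if_j(\theta_i)\Big|,\\
\Barr(\theta_1,\dots,\theta_m)&=\sup_{\alpha,\,J}\Big\{\mathcal L_J\Big(\sum_i\alpha_i\theta_i\Big)-\sum_i\alpha_i\mathcal L_J(\theta_i)\Big\}.
\end{align*}
For $m=2$ the second quantity dominates the barrier of \cite{Entezari}, on both the training and the test set.

\begin{problem}[Permutation conjecture]
Given the results $\theta_1,\dots,\theta_m$ of independent runs of SGD, find relabelings such that $\Barr(\Pi_1\theta_1,\dots,\Pi_m\theta_m)\to0$ as $N\to\infty$.
\end{problem}

\section{Mean-field picture for the neurons}\label{sec:picture}

This section is motivation only.
\begin{itemize}
\item A hidden matrix has $N^2$ independent entries, while a relabeling carries only $O(N\log N)$ bits. So the weights of two runs cannot be brought close.
\item The data see a neuron only through its rows in $H^\ell$ and $B^\ell$. These have dimension $n$, and their empirical distribution should not depend on the run.
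\item We therefore look for deterministic arrays $\ov H^\ell,\ov B^\ell$, whose rows are our \emph{ideal particles}, and assign the neurons of every run to these rows.
\item If all runs feed the same $\Phi^{\ell}$ into the next layer, then averaging $W^{\ell+1}$ just averages $H^{\ell+1}$. The averaged network thus has the same ideal particles, although its weights resemble those of no single run.
\end{itemize}
For $\gamma=1$ this is the whole story. For $\gamma=\sqrt N$, the matching errors must also be nearly uncorrelated with the backward signals, even though those signals are used to choose the matching.

\section{Statement of rigorous results}\label{sec:results}

\subsection{Technical assumptions}

\begin{assumption}[Initialization]\label{as:init}
The entries of $\theta(0)$ are independent centered Gaussians, of variance $1$ in $W^1$ and $a$, and of variance $1/N$ in $W^2,\dots,W^L$.
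\end{assumption}

\begin{assumption}[Activation and losses]\label{as:act}
The function $\phi$ is Lipschitz, and $\phi'$ is Lipschitz on $(-\infty,0)$ and on $(0,\infty)$. If $\phi$ has a kink at $0$, then $\phi'(0)$ is any fixed number. Each $\rho_j$ is convex with Lipschitz derivative.
\end{assumption}

\begin{assumption}[Non-degeneracy]\label{as:nondeg}
The function $\phi$ is not a polynomial. The inputs are nonzero and pairwise non-parallel.
\end{assumption}

ReLU, leaky ReLU, $\tanh$ and GELU are all allowed. Distinct inputs become non-parallel when a constant coordinate is appended. Convexity of the losses gives
\begin{equation}\label{eq:barrier}
\Barr\le C\Big(1+\max_{i,j}|f_j(\theta_i)|+\Def\Big)\Def .
\end{equation}

\subsection{Main theorems}
The first theorem does not refer to any training algorithm. It says that the output is nearly affine on the convex hull of $m$ balls around the relabeled initializations.

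\begin{theorem}[Lazy scaling; proof in Section \ref{sec:sgd}]\label{thm:lazy}
Let $\gamma=\sqrt N$ and let Assumptions \ref{as:init}--\ref{as:nondeg} hold. There is $c=c(n,L)>0$ with the following property. Fix $m$ and take independent initializations $\theta_1(0),\dots,\theta_m(0)$. There are relabelings $\Pi_i$, each depending only on $\theta_i(0)$ and on its own auxiliary randomness, such that w.o.p.
\[
\Def(\Pi_1\theta_1,\dots,\Pi_m\theta_m)\le N^{-c}\quad\text{and}\quad\Barr(\Pi_1\theta_1,\dots,\Pi_m\theta_m)\le N^{-c}
\]
simultaneously for all $\theta_1,\dots,\theta_m$ with $\|\theta_i-\theta_i(0)\|_*\le N^{c-1/2}$.
\end{theorem}

\begin{theorem}[SGD solutions; proof in Section \ref{sec:sgd}]\label{thm:sgd}
In the setting of Theorem \ref{thm:lazy}, let $\rho_j(z)=(z-y_j)^2/2$. There is $\eta_0>0$, independent of $N$, such that the following holds w.o.p.\ for each fixed $\eta\in(0,\eta_0]$. Whatever admissible batches each run uses, it converges to a point $\theta_i(\infty)$ with zero training loss, and
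\[
\Barr\big(\Pi_1\theta_1(k_1),\dots,\Pi_m\theta_m(k_m)\big)\le N^{-c}\qquad\text{for all }k_1,\dots,k_m\in\{0,1,\dots,\infty\}.
\]
In particular, the training loss is at most $N^{-c}$ on the convex hull of the $\Pi_i\theta_i(\infty)$.
\end{theorem}

\begin{theorem}[Feature learning; proof in Section \ref{sec:mup}]\label{thm:mup}
Let $\gamma=1$, let Assumptions \ref{as:init} and \ref{as:act} hold, and suppose that $\phi'$ is Lipschitz on $\R$. Fix any step size $\eta$, number of steps $T$, batches $J_0,\dots,J_{T-1}$ and exponent $\beta<1/(n+2)$. For large $N$ there are a deterministic set $\mathcal S_N$ of parameters and a deterministic relabeling $\Pi(\theta)$ for each $\theta\in\mathcal S_N$ such that:
\begin{enumerate}
\item $\theta(T)\in\mathcal S_N$ w.o.p.;
\item for every $m$ and all $\theta_1,\dots,\theta_m\in\mathcal S_N$, the defect and the barrier of $\big(\Pi(\theta_i)\theta_i\big)_{i\le m}$ are at most $N^{-\beta}$.
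\end{enumerate}
\end{theorem}

\subsection{More comments on the results}
The failure probability in Theorem \ref{thm:sgd} is smaller than any power of $N$. Hence all pairs among polynomially many independent runs are connected at once. We do not obtain the uniform form in the lazy scaling.

The widths in all three theorems are equal. This does not conflict with the lower bounds on widths in \cite{Ferbach}, because we only align the action of the weights on $n$ inputs. The price is an exponent that deteriorates with $n$.

Theorem \ref{thm:mup} allows any depth and any step size. However, it requires the runs to share their batches, as they do in full-batch descent. The one-hidden-layer theorem of \cite{Ferbach} concerns the limit of small steps and needs no such sharing.

\section{Proof overview}\label{sec:overview}

Section \ref{sec:simple} is deterministic. It shows that closeness to a family of ideal particles passes to convex combinations. Section \ref{sec:special} constructs ideal particles for any array that depends in a nearly Lipschitz way on the initialization. Section \ref{sec:mup} shows that training preserves this property, which proves Theorem \ref{thm:mup}.

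The remaining sections concern the lazy scaling. In Section \ref{sec:coupling} we couple the initial network with a ``shadow'' network. The shadow has the same forward pass but is independent of the Gaussian arrays that drive the backward pass. We relabel in two stages: first by the forward pass, and then, within blocks, by these Gaussian arrays. Section \ref{sec:output} shows that the second stage creates no bias, which removes the factor $\sqrt N$. Section \ref{sec:sgd} passes from the initialization to the trained networks.

\section{Simple properties of averaged networks}\label{sec:simple}

Let $M\ge2$ and $\|\theta\|_\op,\|\theta'\|_\op\le M$. Induction over the layers gives
\begin{gather}
|H^\ell|_N+|\Phi^\ell|_N+|B^\ell|_N+|D^\ell|_N+|g_j|+\|\nabla g_j\|_*\le M^C,\label{eq:bound}\\
|H^\ell(\theta)-H^\ell(\theta')|_N+|g_j(\theta)-g_j(\theta')|\le M^C\|\theta-\theta'\|_\op .\label{eq:lip}
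\end{gather}
We also have
\begin{equation}\label{eq:mvt}
g_j(\theta+\Delta)-g_j(\theta)=\int_0^1\langle\nabla g_j(\theta+t\Delta),\Delta\rangle_*\,dt .
\end{equation}
This remains true when $\phi$ has a kink, because a Lipschitz function of $t$ has zero derivative almost everywhere on its zero set.

\begin{lemma}[Averaging preserves ideal particles]\label{lem:merge}
Let $\eps\le1$. Suppose that $\|\theta_i\|_\op\le M$ and $|H^\ell(\theta_i)-\ov H^\ell|_N\le\eps$ for all $i,\ell$. Let $\theta=\sum_i\alpha_i\theta_i+\Delta$ with $\|\Delta\|_*\le\eps$.
\begin{enumerate}
\item We have $|H^\ell(\theta)-\ov H^\ell|_N\le M^C\eps$ and $|g_j(\theta)-\sum_i\alpha_ig_j(\theta_i)|\le M^C\eps$.
\item If also $|B^\ell(\theta_i)-\ov B^\ell|_N\le\eps$ for all $i,\ell$, then $\|\nabla g_j(\theta)-\nabla g_j(\theta_i)\|_*\le M^C(\eps+\psi)$ for all $i,j$, where
\[
\psi:=\max_{i,\ell}\ |B^\ell(\theta_i)|_\infty\,\big|\phi'(H^\ell(\theta))-\phi'(H^\ell(\theta_i))\big|_N .
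\]
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\|\theta\|_\op\le M+C$. Let $u_\ell=|H^\ell(\theta)-\ov H^\ell|_N$. Linearity of $H^1$ gives $u_1\le C\eps$. Next,
\[
H^{\ell+1}(\theta)=\sum_i\alpha_iH^{\ell+1}(\theta_i)+\sum_i\alpha_iW_i^{\ell+1}\big(\Phi^\ell(\theta)-\Phi^\ell(\theta_i)\big)+\Delta^{\ell+1}\Phi^\ell(\theta),
\]
so $u_{\ell+1}\le M^C(u_\ell+\eps)$. The same identity, with $a^\top/N$ in place of $W^{\ell+1}$, gives the bound on $g_j$.

For (2), let $v_\ell=|B^\ell(\theta)-\ov B^\ell|_N$. Then $v_L\le C\eps$, and
\[
|D^\ell(\theta)-D^\ell(\theta_i)|_N\le C(v_\ell+\eps)+\psi .
\]
The identity
\[
B^{\ell}(\theta)=\sum_i\alpha_iB^{\ell}(\theta_i)+\sum_i\alpha_i(W_i^{\ell+1})^\top\big(D^{\ell+1}(\theta)-D^{\ell+1}(\theta_i)\big)+(\Delta^{\ell+1})^\top D^{\ell+1}(\theta)
\]
gives $v_\ell\le M^C(v_{\ell+1}+\eps+\psi)$. So the arrays $D^\ell$ and $\Phi^\ell$ of $\theta$ are within $M^C(\eps+\psi)$ of those of $\theta_i$. Now use \eqref{eq:grad}, \eqref{eq:bound} and $|uv^\top/N|=|u|_N|v|_N$.
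\end{proof}

\section{Special arrays and ideal particles}\label{sec:special}

Let $\omega$ be a standard Gaussian vector of any dimension. We use Maurey's inequality \cite{Maurey}: for every Borel set $\mathcal A$ and $r>0$,
\[
\Pb(\omega\in\mathcal A)\,\Pb\big(\dist(\omega,\mathcal A)>r\big)\le e^{-r^2/4}.
\]
Consequently, for $b=b_N\ge1$,
\begin{equation}\label{eq:blowup}
\Pb(\omega\in\mathcal A)\ge e^{-b}\quad\Longrightarrow\quad\dist(\omega,\mathcal A)\prec\sqrt b .
\end{equation}

\begin{definition}[Special array]
An array $V=V(\omega)$, continuous in $\omega$, is \emph{special} if
\[
\sup_{0<|\omega'-\omega|\le\sqrt N}\frac{|V(\omega')-V(\omega)|}{|\omega'-\omega|}\prec1 .
\]
\end{definition}

Only the center $\omega$ has to be typical here. The point $\omega'$ is arbitrary.

\begin{lemma}[No large entries]\label{lem:entries}
Let $V\in\R^N$ be special, with identically distributed coordinates and $|V|_N\prec1$. Then $|V|_\infty\prec1$.
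\end{lemma}

\begin{proof}
Choose a deterministic $R\prec1$ with $\Pb(|V|_N>R)\le1/4$. When $|V|_N\le R$, at most a quarter of the coordinates exceed $2R$ in absolute value. Hence $\mathcal A_s=\{|V_s|\le2R\}$ has probability at least $1/2$ for each $s$. By \eqref{eq:blowup}, there is $\omega'\in\mathcal A_s$ with $|\omega'-\omega|\prec1$. Since $V$ is special, $|V_s(\omega)|\prec1$. Take a union bound over $s$.
\end{proof}

\begin{lemma}[Existence of ideal particles]\label{lem:ideal}
Let $V$ be a special array with $N$ rows and at most $n$ columns, with $|V|_\infty\prec1$. Fix a partition of $[1:N]$ into $K$ blocks, and let $\mathfrak S$ be the group of permutations that preserve each block. Let $\eps=\eps_N\in(0,1]$ satisfy $K\eps^{-n}\le N^{1-\kappa}$ for a fixed $\kappa>0$. Then there is a deterministic array $\ov V$ such that
\[
\min_{\sigma\in\mathfrak S}|\sigma V-\ov V|_N\prec\eps+\sqrt{K\eps^{-n}/N}.
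\]
Moreover $|\ov V|_\infty\prec1$, and the number of distinct rows of $\ov V$ is $\prec\eps^{-n}$.
\end{lemma}

\begin{proof}
Let $R\prec1$ be a median of $|V|_\infty$. Round the entries of $V$ to the nearest point of $\eps\mathbb Z$. On the event $|V|_\infty\le R$, the rounded rows lie in a fixed set of $K'\le(2R/\eps+3)^n$ points. Up to the action of $\mathfrak S$, a rounded array is determined by how often each point occurs in each block. So there are at most $(N+1)^{KK'}$ classes.

One class, represented by an array $\ov V$, therefore occurs on an event $\mathcal A$ of probability at least $\frac12(N+1)^{-KK'}$. By \eqref{eq:blowup} there is $\omega'\in\mathcal A$ with $|\omega'-\omega|\prec\sqrt{K\eps^{-n}}$. This distance is below $\sqrt N$ w.o.p., so $|V(\omega)-V(\omega')|\prec\sqrt{K\eps^{-n}}$. Finally, some $\sigma\in\mathfrak S$ has $|\sigma V(\omega')-\ov V|_N\le\sqrt n\,\eps$.
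\end{proof}

To apply these lemmas to the network, we write $\theta(0)$ as a function of its standardized entries $\omega$. Then
\begin{equation}\label{eq:isometry}
\sqrt N\,\|\theta(0)(\omega')-\theta(0)(\omega)\|_*=|\omega'-\omega| .
\end{equation}
The standard bound on norms of Gaussian matrices \cite[Theorem 4.4.5]{Vershynin} gives a constant $M_0\ge2$ with $\|\theta(0)\|_\op\le M_0$ w.o.p.

\section{The feature-learning regime}\label{sec:mup}

\begin{proof}[Proof of Theorem \ref{thm:mup}]
\underline{Step 1: norms.} On the event $\|\theta(0)\|_\op\le M_0$, equations \eqref{eq:isometry}, \eqref{eq:sgd} and \eqref{eq:bound} give a constant $M=M(T)\ge2$ such that
\[
\|\theta(k)(\omega')\|_\op\le M\qquad\text{for all }k\le T\text{ and }|\omega'-\omega|\le\sqrt N .
\]

\underline{Step 2: training stays special.} We show by induction that $\sqrt N\,\theta(k)$ is special, when measured in the norm $\|\cdot\|_*$. For $k=0$ this is \eqref{eq:isometry}. Assume it for some $k$, and evaluate all arrays at $\theta(k)$. Primes will denote values at $\omega'$.

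By \eqref{eq:lip}, the quantities $H^\ell$, $\Phi^\ell$ and $\sqrt N g_j$ are special. So is $B^L=a\mathbf1^\top$. Suppose that $B^\ell$ is special. The law of $\theta(k)$ is invariant under relabelings, since the law of $\theta(0)$ is and \eqref{eq:sgd} commutes with them. So Lemma \ref{lem:entries} applies to each column of $B^\ell$, and $|B^\ell|_\infty\prec1$. Now
\begin{align*}
|(D^{\ell})'-D^\ell|&\le C\,|(B^\ell)'-B^\ell|+C\,|B^\ell|_\infty\,|(H^\ell)'-H^\ell|,\\
|(B^{\ell-1})'-B^{\ell-1}|&\le M\,|(D^\ell)'-D^\ell|+C\sqrt N\,\|\theta(k)'-\theta(k)\|_*\qquad(\ell\ge2).
\end{align*}
The first line needs the entry bound only at the center $\omega$. Thus $D^\ell$ and $B^{\ell-1}$ are special, and by descending induction so are all the $D^\ell$. By \eqref{eq:grad}, $\sqrt N\,\nabla g_j$ is special. Since $\rho_j'$ is Lipschitz, \eqref{eq:sgd} shows that $\sqrt N\,\theta(k+1)$ is special.

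\underline{Step 3: the set $\mathcal S_N$.} Each $H^\ell(\theta(T))$ is special, and its entries are $\prec1$ by Lemma \ref{lem:entries}. Apply Lemma \ref{lem:ideal} with $K=1$ and $\eps=N^{-1/(n+2)}$, so that $\sqrt{\eps^{-n}/N}=\eps$. This gives deterministic arrays $\ov H^\ell$. Fix a positive $\beta'\in(\beta,1/(n+2))$ and put
\[
\mathcal S_N=\Big\{\theta:\ \|\theta\|_\op\le M,\quad\min_{\pi}|\pi H^\ell(\theta)-\ov H^\ell|_N\le N^{-\beta'}\text{ for all }\ell\Big\},
\]
where $\pi$ ranges over all permutations. Then $\theta(T)\in\mathcal S_N$ w.o.p. Let $\Pi(\theta)^\ell$ be the first minimizer in some fixed ordering of the permutations. Lemma \ref{lem:merge}(1), whose constants do not depend on $m$, bounds the defect by $CN^{-\beta'}$. The same bound holds for the barrier by \eqref{eq:barrier} and \eqref{eq:bound}.
\end{proof}

\begin{remark}[Population loss]
On the convex hull in Theorem \ref{thm:mup}, the output is a Lipschitz function of the input. Its Lipschitz constant $C$ depends only on $M$, $L$ and $\phi$, and $M$ does not depend on the test points. Add a $\delta$-net of a bounded set of inputs to the test set. The defect is then at most $N^{-\beta}+2C\delta$ uniformly over that set. Letting $\delta\to0$ slowly, we can make this uniform defect tend to zero.
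\end{remark}

\section{Ideal particles at initialization}\label{sec:coupling}

From now on $\gamma=\sqrt N$ and Assumption \ref{as:nondeg} holds. This section concerns one initialization $\theta(0)$, at which all arrays are evaluated.

\begin{lemma}[Forward pass; proof in Appendix \ref{sec:app}]\label{lem:forward}
There is a constant $\lambda>0$ such that w.o.p.\ $(\Phi^\ell)^\top\Phi^\ell/N\succeq\lambda I$ for all $\ell$. Each $H^\ell$ is special, $|H^\ell|_\infty\prec1$ and $|f_j|\prec1$. For each $c\in(0,1)$,
\begin{equation}\label{eq:gates}
\sup\big\{|\phi'(H)-\phi'(H^\ell)|_N:\ |H-H^\ell|_N\le N^{-c}\big\}\prec N^{-c/4}.
\end{equation}
\end{lemma}

\subsection{The shadow network}
We build $\theta(0)$ from independent ingredients:
\begin{itemize}
\item matrices $\wt W^1,\dots,\wt W^L$, distributed as in Assumption \ref{as:init};
\item standard Gaussian arrays $Z^1,\dots,Z^{L-1}\in\R^{N\times n}$ and $Z^L\in\R^{N\times1}$.
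\end{itemize}
The \emph{shadow network} is $\wt\theta=(\wt W^1,\dots,\wt W^L,Z^L)$. Let $H^\ell,\Phi^\ell$ be its forward arrays, and let $P^\ell$ be the orthogonal projection onto the column space of $\Phi^\ell$.

Set $a=Z^L$ and $W^1=\wt W^1$. For $\ell=L-1,\dots,1$ proceed as follows. The array $D^{\ell+1}$ is determined by the forward arrays, $a$ and $W^{\ell+2},\dots,W^L$. Take a measurable polar decomposition
\[
D^{\ell+1}=\sqrt N\,Q^\ell R^\ell,\qquad (Q^\ell)^\top Q^\ell=I_n,\qquad R^\ell=\big((D^{\ell+1})^\top D^{\ell+1}/N\big)^{1/2},
\]
and define
\begin{equation}\label{eq:shadow}
W^{\ell+1}=\wt W^{\ell+1}+Q^\ell\Big(N^{-1/2}(Z^\ell)^\top-(Q^\ell)^\top\wt W^{\ell+1}\Big)(I-P^\ell).
\end{equation}
For the top layer, put $R^L=\mathbf1^\top$.

\begin{lemma}[Coupling]\label{lem:coupling}
The parameter $\theta(0)=(W^1,\dots,W^L,a)$ has the law in Assumption \ref{as:init}. It has the same forward arrays as $\wt\theta$. Its backward arrays satisfy
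\[
B^\ell=Z^\ell R^\ell+E^\ell\quad\text{with}\quad|E^\ell|\prec1 .
\]
In particular, $|B^\ell|_\infty\prec1$.
\end{lemma}

\begin{proof}
The forward arrays agree because $(I-P^\ell)\Phi^\ell=0$.

Let $\mathcal F=\sigma(\wt W^1,H^2,\dots,H^L)$. The matrices $\wt W^{\ell+1}P^\ell$ are $\mathcal F$-measurable. Given $\mathcal F$, the matrices
\[
U^{\ell+1}:=\wt W^{\ell+1}(I-P^\ell)
\]
are independent. Each is distributed as $G(I-P^\ell)$, where $G$ has independent $\mathcal N(0,1/N)$ entries. The matrix $Q^\ell$ depends only on $\mathcal F$, on $Z^{\ell+1},\dots,Z^L$ and on $U^{\ell+2},\dots,U^L$. Given these, \eqref{eq:shadow} replaces the component $(Q^\ell)^\top U^{\ell+1}$ by an independent copy and keeps the rest. So the conditional law of $W^{\ell+1}$ is the law of $\wt W^{\ell+1}$ given $\mathcal F$. This proves the claim on the law.

Clearly $E^L=0$. For $\ell<L$, we have $Q^\ell(Q^\ell)^\top D^{\ell+1}=D^{\ell+1}$, so \eqref{eq:shadow} gives $(I-P^\ell)B^\ell=(I-P^\ell)Z^\ell R^\ell$. When $\Phi^\ell$ has full rank, it follows that
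\[
E^\ell=\Phi^\ell\big((\Phi^\ell)^\top\Phi^\ell\big)^{-1}(H^{\ell+1})^\top D^{\ell+1}-P^\ell Z^\ell R^\ell .
\]
We have $\|R^\ell\|\le C$ w.o.p.\ by \eqref{eq:bound}. Also $|P^\ell Z^\ell|\prec1$, since $P^\ell$ has rank at most $n$ and is independent of $Z^\ell$. By Lemma \ref{lem:forward}, the matrix $\Phi^\ell((\Phi^\ell)^\top\Phi^\ell)^{-1}$ has norm at most $(\lambda N)^{-1/2}$ w.o.p.

It remains to check that $|(H^{\ell+1})^\top D^{\ell+1}|\prec\sqrt N$. Its entries are
\[
\big(H^{\ell+1}_j\circ\phi'(H^{\ell+1}_{j'})\big)^\top\big(Z^{\ell+1}R^{\ell+1}_{j'}+E^{\ell+1}_{j'}\big).
\]
The first factor has norm $\prec\sqrt N$ and is independent of $Z^{\ell+1}$, so its product with $Z^{\ell+1}$ is $\prec\sqrt N$. By descending induction, $|E^{\ell+1}|\prec1$. The bound follows.
\end{proof}

\subsection{The relabeling}
Let $\eps=N^{-1/(3n)}$. We treat each layer in two stages.

\emph{Forward stage.} Apply Lemma \ref{lem:ideal} to $H^\ell$ with $K=1$. We obtain a deterministic $\ov H^\ell$ and a permutation $\pi^\ell$, a function of $H^\ell$, such that $|\pi^\ell H^\ell-\ov H^\ell|_N$ is small. Put two indices in the same block when the corresponding rows of $\ov H^\ell$ are equal. The number of blocks is $\prec N^{1/3}$. Let $\mathfrak S^\ell$ be the group that preserves them.

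\emph{Backward stage.} The array $\pi^\ell Z^\ell$ is standard Gaussian and independent of the $\wt W$'s. It is trivially special as a function of itself. Apply Lemma \ref{lem:ideal} to it, with these blocks and the same $\eps$, to obtain $\ov Z^\ell$. Move the entries of $\ov Z^\ell$ by at most $1/N$ so that its rows become distinct. Let $\sigma^\ell\in\mathfrak S^\ell$ minimize $|\sigma\pi^\ell Z^\ell-\ov Z^\ell|$. The minimizer is almost surely unique, because the squared costs of two permutations differ by a nonzero linear form in $\pi^\ell Z^\ell$.

We define
\[
\Pi^\ell=\sigma^\ell\pi^\ell .
\]
The ingredients $(\wt W,Z)$ can be sampled from their conditional law given $\theta(0)$. Hence $\Pi$ depends only on $\theta(0)$ and auxiliary randomness.

\begin{proposition}[Both passes are aligned]\label{prop:aligned}
There are deterministic arrays $\ov B^\ell$ such that $|\Pi^\ell H^\ell-\ov H^\ell|_N$ and $|\Pi^\ell B^\ell-\ov B^\ell|_N$ are small for all $\ell$.
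\end{proposition}

\begin{proof}
The first claim holds because $\sigma^\ell\ov H^\ell=\ov H^\ell$. By construction, $|\Pi^\ell Z^\ell-\ov Z^\ell|_N$ is also small. Set $\ov R^L=\mathbf1^\top$ and, in descending order,
\[
\ov B^\ell=\ov Z^\ell\,\ov R^\ell,\qquad\ov D^\ell=\phi'(\ov H^\ell)\circ\ov B^\ell,\qquad\ov R^{\ell-1}=\big((\ov D^\ell)^\top\ov D^\ell/N\big)^{1/2}.
\]
Suppose that $\|R^\ell-\ov R^\ell\|$ is small, as it is for $\ell=L$. By Lemma \ref{lem:coupling} and $|\ov Z^\ell|_\infty\prec1$, the quantity $|\Pi^\ell B^\ell-\ov B^\ell|_N$ is small. By \eqref{eq:gates} and $|B^\ell|_\infty\prec1$, so is $|\Pi^\ell D^\ell-\ov D^\ell|_N$. The Gram matrices of $D^\ell$ and $\ov D^\ell$, divided by $N$, therefore have a small difference. Positive semidefinite matrices satisfy $\|A^{1/2}-A'^{1/2}\|\le\|A-A'\|^{1/2}$. Hence $\|R^{\ell-1}-\ov R^{\ell-1}\|$ is small, which closes the induction.
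\end{proof}

\section{The output of the averaged network}\label{sec:output}

Perform the construction of Section \ref{sec:coupling} independently for $m$ runs, indexed by $i$. Write
\[
\vartheta_i=\Pi_i\theta_i(0),\qquad\wt\vartheta_i=\Pi_i\wt\theta_i,\qquad\vartheta_\alpha=\sum_i\alpha_i\vartheta_i,\qquad\wt\vartheta_\alpha=\sum_i\alpha_i\wt\vartheta_i .
\]

\begin{proposition}[No amplification]\label{prop:output}
The quantity $\Def(\vartheta_1,\dots,\vartheta_m)$ is small.
\end{proposition}

Fix $\alpha$ and $j$. The matching error of run $i$ in layer $\ell$, computed with the shadow networks, is
\[
e^\ell_i=\Phi^\ell_j(\wt\vartheta_\alpha)-\Phi^\ell_j(\wt\vartheta_i)\in\R^N .
\]
Lemma \ref{lem:merge}(1), applied to the shadow networks, shows that $|e_i^\ell|_N$ is small. Cauchy--Schwarz would only bound $|(\Pi_i^\ell Z_i^\ell)^\top e_i^\ell|$ by about $\sqrt N\,|e_i^\ell|$. The next lemma removes this factor $\sqrt N$.

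\begin{lemma}[Sorting creates no bias]\label{lem:sort}
We have $|(\Pi^\ell_iZ^\ell_i)^\top e^\ell_i|\prec|e^\ell_i|$.
\end{lemma}

\begin{proof}
The arrays $Y=\pi^\ell_rZ^\ell_r$, over all runs $r$ and layers $\ell$, are independent standard Gaussian arrays. They are independent of all the $\wt W$'s. Consider one of them, with its minimizer $\sigma$. Replacing $Y$ by $\tau Y$, for $\tau\in\mathfrak S^\ell$, preserves the law of $Y$. It turns $\sigma$ into $\sigma\tau^{-1}$ and leaves the sorted array $\sigma Y$ unchanged. So $\sigma$ is uniform on $\mathfrak S^\ell$ and independent of $\sigma Y$. We conclude that the $\wt W$'s, the permutations $\sigma_r^\ell$ and the sorted arrays $\Pi_r^\ell Z_r^\ell$ are mutually independent.

Write $e=e_i^\ell$ and $S=\Pi_i^\ell Z_i^\ell$. The vector $e$ is a function of the $\wt W$'s and the $\sigma$'s, so it is independent of $S$. Now replace $\sigma^\ell_r$ by $\tau\sigma^\ell_r$ in all runs at once, with the same $\tau\in\mathfrak S^\ell$. This preserves the joint law of the $\sigma$'s and turns $e$ into $\tau e$. So the law of $e$ is invariant under $\mathfrak S^\ell$.

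Let $\tau$ be uniform on $\mathfrak S^\ell$ and independent of everything else. Then $(S^\top e,|e|)$ has the same law as $((\tau S)^\top e,|e|)$. The array $\tau S$ is independent of $e$. It has the law of $(\sigma_i^\ell)^{-1}S=\pi_i^\ell Z_i^\ell$, so it is standard Gaussian. The claim is now a Gaussian tail bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:output}]
\underline{Step 1: the shadow and true weights act alike on the errors.} Let $\ell<L$ and $\hat e=(\Pi^\ell_i)^\top e^\ell_i$. Dropping the index $i$, we get from \eqref{eq:shadow} that
\[
|(W^{\ell+1}-\wt W^{\ell+1})\hat e|\le\frac{|(Z^\ell)^\top\hat e|}{\sqrt N}+\frac{|P^\ell Z^\ell|\,|\hat e|}{\sqrt N}+|(Q^\ell)^\top U^{\ell+1}\hat e| .
\]
The first term is $\prec|\hat e|_N$ by Lemma \ref{lem:sort}. So is the second, since $|P^\ell Z^\ell|\prec1$.

For the third term, condition on the other runs and, within run $i$, on $\mathcal F$, all the $Z$'s and all the $U^{\ell'}$ with $\ell'\ne\ell+1$. This determines $Q^\ell$ and all the permutations. It also determines $\hat e$, which involves shadow weights only in layers $1,\dots,\ell$. The vector $(Q^\ell)^\top U^{\ell+1}\hat e\in\R^n$ is then centered Gaussian with covariance at most $|\hat e|_N^2I_n$. Altogether,
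\begin{equation}\label{eq:alike}
|(W_i^{\ell+1}-\wt W_i^{\ell+1})\hat e|\prec|e_i^\ell|_N .
\end{equation}
The left side is an unnormalized Euclidean norm, and it is small.

\underline{Step 2: the two averaged networks.} Let $w_\ell=|H_j^\ell(\vartheta_\alpha)-H_j^\ell(\wt\vartheta_\alpha)|$, again unnormalized. We have $w_1=0$. Let $A_i$ and $\wt A_i$ be the matrices of layer $\ell+1$ in $\vartheta_i$ and $\wt\vartheta_i$. Since $(A_i-\wt A_i)\Phi_j^\ell(\wt\vartheta_i)=0$,
\[
H_j^{\ell+1}(\vartheta_\alpha)-H_j^{\ell+1}(\wt\vartheta_\alpha)=\sum_i\alpha_iA_i\big(\Phi_j^\ell(\vartheta_\alpha)-\Phi_j^\ell(\wt\vartheta_\alpha)\big)+\sum_i\alpha_i(A_i-\wt A_i)e_i^\ell .
\]
The first sum has norm at most $Cw_\ell$ w.o.p. The second is small by \eqref{eq:alike}. So $w_L$ is small.

\underline{Step 3: the output.} The output weights of $\vartheta_i$ are $\Pi_i^LZ_i^L$. Therefore
\[
f_j(\vartheta_\alpha)-\sum_i\alpha_if_j(\vartheta_i)=\sum_i\frac{\alpha_i}{\sqrt N}\,(\Pi_i^LZ_i^L)^\top\Big(e_i^L+\Phi_j^L(\vartheta_\alpha)-\Phi_j^L(\wt\vartheta_\alpha)\Big).
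\]
By Lemma \ref{lem:sort} and Cauchy--Schwarz, this is $\prec\max_i|e_i^L|_N+w_L$ in absolute value, which is small.

All the probability bounds above are uniform in $\alpha$. They therefore hold simultaneously on a grid of mesh $1/N$ in the simplex. By \eqref{eq:lip}, the left side is w.o.p.\ $C\sqrt N$-Lipschitz in $\alpha$ for the $\ell^1$ norm. Passing from the grid to all $\alpha$ costs $O(mN^{-1/2})$.
\end{proof}

\section{From the initialization to SGD solutions}\label{sec:sgd}

\begin{proof}[Proof of Theorem \ref{thm:lazy}]
Proposition \ref{prop:aligned} lets us apply Lemma \ref{lem:merge} to $\vartheta_1,\dots,\vartheta_m$. Part (1) shows that $|H^\ell(\vartheta_\alpha+\Delta)-H^\ell(\vartheta_i)|_N$ is small, uniformly over $\alpha$ and $\|\Delta\|_*\le N^{-1/4}$. By \eqref{eq:gates} and $|B^\ell(\vartheta_i)|_\infty\prec1$, the quantity $\psi$ in part (2) is uniformly small as well. So there is $c_0=c_0(n,L)\in(0,1]$ such that
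\begin{equation}\label{eq:gradstable}
\sup_{\alpha,\ \|\Delta\|_*\le N^{-1/4}}\ \max_{i,j}\ \|\nabla g_j(\vartheta_\alpha+\Delta)-\nabla g_j(\vartheta_i)\|_*\prec N^{-c_0}.
\end{equation}
Decreasing $c_0$ if needed, Proposition \ref{prop:output} gives $\Def(\vartheta_1,\dots,\vartheta_m)\prec N^{-c_0}$.

Put $c=c_0/4$. Write $\Pi_i\theta_i=\vartheta_i+\Delta_i$ with $\|\Delta_i\|_*\le N^{c-1/2}$, and let $\Delta=\sum_i\alpha_i\Delta_i$. By \eqref{eq:mvt} and \eqref{eq:gradstable}, both of the quantities
\[
f_j(\vartheta_\alpha+\Delta)-f_j(\vartheta_\alpha)\qquad\text{and}\qquad\sum_i\alpha_i\big(f_j(\vartheta_i+\Delta_i)-f_j(\vartheta_i)\big)
\]
differ from $\sqrt N\sum_i\alpha_i\langle\nabla g_j(\vartheta_i),\Delta_i\rangle_*$ by an amount $\prec N^{c-c_0}$. This holds uniformly in $\alpha$ and the $\Delta_i$. Hence $\Def(\Pi_1\theta_1,\dots,\Pi_m\theta_m)\prec N^{-3c}$, uniformly.

Lemma \ref{lem:forward} and \eqref{eq:lip} give $|f_j(\theta_i)|\prec N^c$, also uniformly. By \eqref{eq:barrier}, the barrier is $\prec N^{-2c}$.
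\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sgd}]
It suffices to show that w.o.p.\ each run stays in the ball of Theorem \ref{thm:lazy} and converges to zero training loss. Fix a run, let $p=|\mathcal T|$, and let $\Gamma$ be the Gram matrix of the vectors $\nabla g_j(\theta(0))$, $j\in\mathcal T$. The last component in \eqref{eq:grad}, Lemma \ref{lem:forward} and \eqref{eq:bound} give $\lambda I\preceq\Gamma\preceq\Lambda I$ w.o.p., with $\Lambda$ a constant. Set $\eta_0=1/\Lambda$.

Let $u(k)=(f_j(\theta(k))-y_j)_{j\in\mathcal T}$. Let $I_k$ be the projection onto the coordinates in $J_k$, and let $\eta_k=\eta/|J_k|$. While the iterates remain in the ball, \eqref{eq:sgd}, \eqref{eq:mvt} and \eqref{eq:gradstable} give
\[
u(k+1)=u(k)-\eta_k(\Gamma+\Xi_k)I_ku(k),\qquad\|\Xi_k\|\le N^{-c},
\]
on an event of overwhelming probability that does not depend on the batches.

First consider this recursion with $\Xi_k=0$. Since $\eta_k\Gamma\preceq I$, each step decreases $\mathcal E(u)=u^\top\Gamma^{-1}u$ by at least $\eta_k|I_ku(k)|^2$. Take an epoch that starts at $u$, and let $s=\sum_k|I_ku(k)|$, summed over the epoch. Every iterate in the epoch is within $s$ of $u$. The batches cover $\mathcal T$, so
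\[
|u|\le\sum_k|I_ku|\le(p+1)s .
\]
Over the epoch, $\mathcal E$ therefore decreases by at least $\eta s^2/p^2\ge\eta\lambda\,\mathcal E(u)/(p^2(p+1)^2)$. So each epoch contracts the norm $\sqrt{\mathcal E}$ by a factor $1-q$, with $q>0$ a constant.

The matrices $\Xi_k$ change the linear map of an epoch by $O(N^{-c})$. For large $N$, the true recursion thus contracts by $1-q/2$ per epoch until the first exit from the ball. Step $k$ moves $\theta$ by at most $CN^{-1/2}|u(k)|$. The total distance traveled, including a possible exit step, is at most $CN^{-1/2}|u(0)|\prec N^{-1/2}$. So w.o.p.\ there is no exit. The path then has finite length, and $u(k)\to0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Depth is not an obstacle to linear connectivity modulo permutations. Although the weights of independent runs cannot be aligned, their neurons can be assigned to the same ideal particles, and the loss depends on little else. In the lazy scaling this must be supplemented by the cancellation in Lemma \ref{lem:sort}.

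Several questions remain. Our exponents decay with the number of data points, so the widths we need are far beyond those used in experiments. It would be valuable to replace $n$ by an effective dimension of the data. We do not know whether the uniform form of the conjecture holds in the lazy scaling. In the feature-learning scaling, our proof does not cover independent data orders, unbounded training times or the ReLU activation. Finally, we have not treated hidden biases, convolutions or normalization layers.

\appendix
\section{A technical lemma}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:forward}]
The arrays $H^\ell$ are special by \eqref{eq:lip} and \eqref{eq:isometry}. Lemma \ref{lem:entries} then bounds their entries. Given the hidden layers, $f_j$ is centered Gaussian with variance $|\Phi_j^L|_N^2$, so $|f_j|\prec1$.

Define $\Sigma^1=X^\top X$ and $\Sigma^{\ell+1}=\mathbb E[\phi(\xi)\phi(\xi)^\top]$, where $\xi\sim\mathcal N(0,\Sigma^\ell)$. Given the earlier layers, the rows of $H^\ell$ are independent centered Gaussian vectors. Their covariance is $\Sigma^1$ if $\ell=1$, and $(\Phi^{\ell-1})^\top\Phi^{\ell-1}/N$ otherwise. The map $\Sigma^\ell\mapsto\Sigma^{\ell+1}$ is continuous. So Bernstein's inequality and induction give, for each fixed $t>0$,
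\[
\|(\Phi^\ell)^\top\Phi^\ell/N-\Sigma^{\ell+1}\|\le t\quad\text{w.o.p.}
\]

We check that $\Sigma^2,\dots,\Sigma^{L+1}$ are positive definite, by a classical argument. A null vector $z$ of $\Sigma^2$ satisfies $\sum_jz_j\phi(w\cdot x_j)=0$ for all $w\in\R^d$. Fix $j$. For each $j'\ne j$, choose $v_{j'}\perp x_{j'}$ with $v_{j'}\cdot x_j=1$. Taking successive differences in $w$, with increments $tv_{j'}$, removes every term except the $j$th. If $z_j\ne0$, all differences of $\phi$ of order $n-1$ vanish. Then $\phi$ is a polynomial, contrary to Assumption \ref{as:nondeg}. Next, if $\Sigma^\ell$ is positive definite, a null vector $z$ of $\Sigma^{\ell+1}$ satisfies $\sum_jz_j\phi(\xi_j)=0$ on all of $\R^n$. Varying one coordinate at a time gives $z=0$. This proves the claim about $\lambda$.

For \eqref{eq:gates}, let $t=N^{-c/2}$. The conditional variances of the entries of $H^\ell$ are bounded below w.o.p. By Chernoff's bound, the number of entries of absolute value at most $t$ is $\prec Nt$. If $|H-H^\ell|_N\le N^{-c}$, then at most $N^{1-c}$ entries of $H-H^\ell$ exceed $t$ in absolute value. At every other position, $H$ and $H^\ell$ have the same strict sign, and $\phi'$ is Lipschitz there. Since $\phi'$ is bounded, $|\phi'(H)-\phi'(H^\ell)|_N^2\prec N^{-c/2}$, uniformly in $H$.
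\end{proof}

\end{document}
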